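# Solitonic transmission of Bose–Einstein matter waves beyond the adiabatic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an atom laser incident on a constriction between two harmonic guides, using the three-dimensional Gross–Pitaevskii equation with no reduction to one dimension. The constriction may have any monotonic axisymmetric shape, smooth or abrupt. If it at least doubles the transverse frequency, we prove that a perfectly transmitted solitonic flow exists at every chemical potential between the onset of transmission and the opening of the second reflected channel. Weaker constrictions are covered in an explicit smaller window. The single-channel condition is sharp: once a second channel is open, there are constrictions for which no incident current gives perfect transmission.

---

A wave meeting a change in the cross section of a guide is usually partly reflected, and part of it is transferred to other transverse modes. In a Bose–Einstein condensate the interactions compete with both effects. They can suppress the reflection, but they also couple the transverse modes along the whole guide.

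Leboeuf, Pavloff and Sinha [1] found that a supersonic condensate beam crosses a constriction without reflection at a particular current, for any chemical potential above the step. Their flow is a plane wave joined to half a gray soliton. It is obtained for an abrupt constriction within the adiabatic approximation, whose validity they tested on non-interacting atoms. Its time reverse is of the type of the "waterfall" acoustic black hole [2], which is close to the configuration realized experimentally [3]. Similar flows are known for a point obstacle [2,4]. They have been conjectured, and found numerically, for smooth steps [5], and they exist in the non-polynomial Schrödinger model [6]. All these theories are one-dimensional. To our knowledge, it has not been established whether the reflection still vanishes exactly when the transverse motion is kept. We show, for the full three-dimensional equation, that (i) it does throughout the single-channel window, for every monotonic constriction that at least doubles the transverse frequency, (ii) it does in an explicit window for all weaker constrictions, (iii) the required current obeys bounds that do not depend on the shape, and (iv) the effect can disappear as soon as a second channel is open.

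Consider a guide of axis $x$, with radial coordinate $r$ and confining potential $V(x,r)$. We assume that $V=\omega_\pm^2r^2/2$ for $\pm x\ge\ell$, with $V_0=\omega_+-\omega_->0$, and that $V$ is non-decreasing in $x$. In $|x|<\ell$ it may be anharmonic and discontinuous. With $\hbar=m=1$, stationary states obey
$$-\tfrac12\Delta\Psi+V\Psi+g|\Psi|^2\Psi=(\omega_-+\mu)\Psi .\tag{1}$$
As in Ref. [1], $\mu$ is measured from the upstream transverse ground level. We have multiplied the wave function by $\sqrt{2a_{sc}}$, where $a_{sc}>0$ is the scattering length, so that $g=2\pi$.

A *flow* is an axisymmetric solution with $|\Psi|\le Ce^{-\beta r^2}$ for some $C,\beta>0$. Elliptic estimates give similar bounds for its gradient, and for all derivatives where the guide is straight. A *beam* is a solution $e^{ikx}\phi(r)$ of a straight guide with $\phi\ge0$. A flow tends to a beam if its distant translates approach that beam up to a phase. The second axisymmetric upstream channel opens at $\mu=2\omega_-$.

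Our main result is the following. *Let $\mu>V_0$ satisfy*
$$\text{(a)}\quad \tfrac12\omega_-\le\mu\le2\min(V_0,\omega_-)\qquad\text{or}\qquad\text{(b)}\quad\mu\le\tfrac12\omega_- .\tag{2}$$
*Then there is a flow that tends to a supersonic beam upstream and to a subsonic (or sonic) beam downstream. Its current $J$, equal to $2a_{sc}$ times the atomic flux, satisfies*
$$\frac{(\mu-V_0)^2}{2\omega_+\sqrt{2\mu}}\le J\le\frac{45}{32\,\omega_+}\Big[\frac23(\mu-V_0)\Big]^{3/2}.\tag{3}$$
*In case (a) the upstream convergence is exponential.*

This is the solitonic flow of Ref. [1] with transmission $T=1$. For $\omega_+\ge2\omega_-$, case (a) is the whole window $V_0<\mu\le2\omega_-$.

The proof rests on the current and the momentum flux. Primes denote $\partial_x$. Integrals, scalar products and norms refer to a cross section unless stated otherwise. We set
$$J={\rm Im}\langle\Psi,\Psi'\rangle,\qquad \Pi=\int\Big[\tfrac12|\Psi'|^2-\tfrac12|\nabla_\perp\Psi|^2+(\omega_-+\mu-V)|\Psi|^2-\tfrac g2|\Psi|^4\Big].$$
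Equation (1) gives, in the sense of distributions,
$$J'=0,\qquad \Pi'=-\!\int\partial_xV\,|\Psi|^2\le0,\qquad (\|\Psi\|^2)''=4\|\Psi'\|^2+2g\!\int|\Psi|^4-4\Pi .\tag{4}$$
We shall show that in a straight guide, at given $J$, the supersonic beam minimizes $\Pi$ and the subsonic beam maximizes it. Benjamin and Lighthill proposed inequalities of this kind for water waves [7]. We then construct a flow that satisfies the opposite inequalities on the two sides of the constriction, which forces it to tend to the two beams.

We begin with the beams of a straight guide. In its oscillator units, (1) reads
$$\tfrac12\Psi''=(H-\delta)\Psi+g|\Psi|^2\Psi,\qquad H=-\tfrac12\Delta_\perp+\tfrac12r^2-1,\tag{5}$$
with $\delta=\mu/\omega_-$ upstream and $\delta=(\mu-V_0)/\omega_+$ downstream. The rescaling leaves $\|\Psi\|$ unchanged. The radial levels of $H$ are $0,2,4,\dots$, and the first two modes are $\chi_0=\pi^{-1/2}e^{-r^2/2}$ and $\chi_1=(1-r^2)\chi_0$. Note that $g\int\chi_0^4=1$.

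For $\lambda>0$ let $\phi=\phi_\lambda$ be the positive minimizer of $\mathcal E(f)-\lambda\|f\|^2$, where $\mathcal E(f)=\langle f,Hf\rangle+\frac g2\int|f|^4$, and let $\phi_0=0$. Write
$$U=g\phi^2,\qquad N=\|\phi\|^2,\qquad I=g\!\int\phi^4,\qquad\epsilon=I/N .$$
Then $L_-=H+U-\lambda$ is non-negative, $L_-\phi=0$, and
$$\mathcal E(f)-\lambda\|f\|^2+\tfrac12I=\langle f,L_-f\rangle+\tfrac g2\int(|f|^2-\phi^2)^2 .\tag{6}$$
In particular $\phi$ minimizes $\mathcal E$ at fixed norm. Let dots denote $\partial_\lambda$ and let $L_+=L_-+2U>0$. Then $\dot\phi=L_+^{-1}\phi>0$, so $\dot N>0$, and $\dot I=2N$. The beam with profile $\phi_\lambda$ has $k^2=2(\delta-\lambda)$ and sound velocity $c=(N/\dot N)^{1/2}$. It obeys
$$J=kN,\qquad\Pi=k^2N+\tfrac12I,\qquad \dot J=\dot N\,(k^2-c^2)/k,\qquad d\Pi=k\,dJ .\tag{7}$$

If $m(r)\ge0$ satisfies $(H-\lambda+gm^2)m\le0$, then $m\le\phi_\lambda$. Indeed $[L_-+gm(m+\phi)](m-\phi)\le0$, and it suffices to multiply by the positive part of $m-\phi$ and integrate. Thus the positive profile is unique. Taking $gm^2=\lambda e^{-r^2}$ gives the first inequality below. The second holds for every flow of the infinite straight guide, because Kato's inequality makes $\sup_x|\Psi|$ such a subsolution with $\lambda=\delta$:
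$$U\ge\lambda e^{-r^2},\qquad|\Psi|\le\phi_\delta .\tag{8}$$
The flows of the infinite straight guide therefore form a compact set for local convergence, on which $J$ and $\Pi$ are continuous.

We also need the bounds
$$c^2\le\epsilon\le\lambda\le N\le\tfrac98\lambda(1+\tfrac12\lambda),\qquad\lambda^2\le I\le\lambda N\le N^2 .\tag{9}$$
The identity $\langle\phi,H\phi\rangle+I=\lambda N$ gives $\epsilon\le\lambda$. Using $\chi_0$ as a trial function for $H+U$ gives $\lambda\le\int U\chi_0^2\le\sqrt I$, and hence $N\ge\lambda$. Next, $\dot N=2\langle\phi,L_+^{-1}\phi\rangle\ge2N^2/\langle\phi,L_+\phi\rangle=N/\epsilon$. Finally, the virial theorem shows that $\rho=\int r^2\phi^2/N$ equals $1+\lambda-\epsilon/2$. By Schwarz's inequality,
$$2\rho N\le\int(3\rho-r^2)_+\,\phi^2\le\Big(9\pi\rho^3\!\int\phi^4\Big)^{1/2}.$$
Thus $N\le\frac98\epsilon(1+\lambda-\epsilon/2)$, and this expression increases with $\epsilon$ for $\epsilon\le\lambda$.

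Suppose now that $\delta\le1/2$. Then $k^2-c^2$ decreases strictly with $\lambda$, a property equivalent to $N\ddot N<3\dot N^2$. To verify it, write $\dot\phi=\tau\phi+f$ with $f\perp\phi$. From $\langle f,L_+\dot\phi\rangle=0$ we get
$$(2-\lambda)\|f\|^2\le\langle f,L_-f\rangle=-2\langle f,U(f+\tau\phi)\rangle\le\tfrac12\tau^2I,$$
so $\|\dot\phi\|^2\le2\tau^2N$. Differentiating the equation for $\phi$ twice gives $\ddot N=6\|\dot\phi\|^2-12g\int\phi\dot\phi^3<12\tau^2N=3\dot N^2/N$.

The current of the beams thus has a single maximum $J_{max}$, reached at the sonic beam. For $0\le J<J_{max}$ there is one supersonic and one subsonic beam. By (7) their momentum fluxes satisfy $\Pi_1(J)<\Pi_2(J)$. Our first intermediate result is the following.

**(A)** *For $\delta\le1/2$, every flow of a semi-infinite straight guide with $J\ge0$ has $J\le J_{max}$ and $\Pi_1(J)\le\Pi\le\Pi_2(J)$. If $\Pi$ equals one of these bounds, the flow tends to the corresponding beam.*

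To prove (A) we first show that the lowest mode determines all the others. This idea comes from the theory of invariant manifolds for elliptic equations in cylinders [8], and we need a version with explicit constants.

Let $P$ be the projector on $\chi_0$. The difference of two flows of the infinite guide, or a solution of the linearized equation, satisfies
$$\mathcal L\zeta\equiv-\tfrac12\zeta''+(H-\delta+B)\zeta=0 .$$
Here $B(x,r)$ is a real symmetric matrix acting on $({\rm Re}\,\zeta,{\rm Im}\,\zeta)$, with $0\le B\le3g\phi_\delta^2$. By (9),
$$PBP\le3\sqrt{I(\delta)}\le\tfrac32\sqrt{45/32}<b\equiv1.8 .$$
Set $t=1.9$ and $\gamma=\sqrt{2(t-\delta)}$, so that $\gamma^2\ge t$. Let $(f,h)_\gamma={\rm Re}\int dx\,e^{-2\gamma|x|}\langle f,h\rangle$, with norm $\|\cdot\|_\gamma$. For any bounded $B\ge0$ with $PBP\le b$, and any $\zeta$ of compact support in $x$, we claim that
$$P\zeta(0)=P\zeta'(0)=0\quad\Longrightarrow\quad\|\zeta\|_\gamma\le C\|\mathcal L\zeta\|_\gamma .\tag{10}$$

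Write $p=P\zeta$, $q=\zeta-p$ and $h=\mathcal L\zeta$. On each half-axis the weight turns $\frac12\partial_x^2+\delta$ into the Fourier multiplier $t-\xi^2/2\pm i\gamma\xi$, whose modulus is at least $t$. Hence $t\|p\|_\gamma\le\|PB\zeta\|_\gamma+\|h\|_\gamma$. An integration by parts gives $(2-t)\|q\|_\gamma^2+(q,B\zeta)_\gamma\le(q,h)_\gamma$. Positivity of $B$ gives $\|PB\zeta\|_\gamma^2\le b\,(p+q,B\zeta)_\gamma$. Together these yield
$$(b^{-1}-t^{-1})\|PB\zeta\|_\gamma^2+(2-t)\|q\|_\gamma^2\le\|h\|_\gamma\big(t^{-1}\|PB\zeta\|_\gamma+\|q\|_\gamma\big),$$
which proves (10).

After a cut-off, (10) shows that a solution of $\mathcal L\zeta=0$ with $\|\zeta\|_\gamma<\infty$ is determined by $P\zeta(0)$ and $P\zeta'(0)$. The real vector space $\mathcal C$ of these solutions has dimension at most four. The Wronskian $\Omega(\zeta,v)={\rm Re}(\langle\zeta,v'\rangle-\langle\zeta',v\rangle)$ is independent of $x$ on $\mathcal C$, and it is non-degenerate, as we now check.

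Placing the origin outside the support of $\zeta$ gives (10) with either weight $e^{\pm\gamma x}$ and no condition on $P\zeta$. By duality, for compactly supported $h$ there are $v_\pm$ with $\mathcal Lv_\pm=h$ and $e^{\pm\gamma x}v_\pm$ square integrable. Then $v_+-v_-\in\mathcal C$. For $\zeta\in\mathcal C$, the quantity $\Omega(\zeta,v_\pm)$ is constant and integrable near $\pm\infty$, so it vanishes there. Green's formula gives $\Omega(\zeta,v_+-v_-)=2\,{\rm Re}\int dx\,\langle\zeta,h\rangle$, which can be made non-zero if $\zeta\neq0$.

We can now classify the flows of the infinite guide. Put $u=\langle\chi_0,\Psi\rangle$ and $n=|u|^2$. If $n'(x_0)=0$, there is a phase $\theta$ for which $e^{2i\theta}\overline\Psi(2x_0-x)$ has the same $u$ and $u'$ at $x_0$ as $\Psi$. By (10),
$$\Psi(x)=e^{2i\theta}\,\overline\Psi(2x_0-x).\tag{11}$$

If also $n''(x_0)=0$, then $\Psi$ is a beam, up to a phase. Indeed, if $u(x_0)=0$, then $u'(x_0)=0$ and $\Psi=0$. Otherwise $u'=iku$ at $x_0$ with $k$ real, and (11) together with $n''=0$ gives $u''=-k^2u$ there. Applying (10) to $\Psi'-ik\Psi$ gives $\Psi=e^{ikx}f(r)$. The profile $f$ is a radial eigenfunction of $H+g|f|^2$ with eigenvalue below 2, so it is the ground state.

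Suppose that $\Psi$ is not a beam and that $n$ has two critical points, $0$ and $X$. By (11), after a change of phase, $\Psi=e^{i\theta x/X}f(x/X)$, where $f$ has period 2 and $f(-s)=\overline f(s)$. Consider the map that sends $(f,X,\theta)$ to the residual of (5) and to the averages of $J$ and $\Pi$ over a period. Its derivative is Fredholm of index zero, because $-\partial_s^2+H$ has compact resolvent on periodic functions. An element $(f_1,X_1,\theta_1)$ of its kernel gives
$$\zeta=e^{i\theta x/X}f_1(x/X)+\frac xX\,(i\theta_1\Psi-X_1\Psi')\in\mathcal C .$$
The corresponding variations of $J$ and $\Pi$ are $\Omega(i\Psi,\zeta)$ and $\Omega(\Psi',\zeta)$. Both vanish, and so does $\Omega(i\Psi,\Psi')=J'$.

A subspace of $\mathcal C$ on which $\Omega$ vanishes has dimension at most two. Hence $\zeta$ is a real combination of the independent functions $i\Psi$ and $\Psi'$. These are odd under $\zeta(x)\mapsto\overline\zeta(-x)$, whereas $\zeta$ is even. Thus $\zeta=0$, which forces $\theta_1=X_1=0$ and $f_1=0$. By the inverse function theorem, all neighboring values of $(J,\Pi)$ are attained by periodic solutions. These are flows, since the comparison leading to (8) applies on one period.

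For any other flow, $n$ is monotonic near $\pm\infty$. The limits of its translates have constant $n$, so they are beams with the same $J$ and $\Pi$. Consequently, every boundary point of the compact set of attained pairs $(J,\Pi)$ belongs to a beam. This proves the inequalities in (A). They extend to a semi-infinite guide by taking a limit of translates.

For the equality case, let the guide be $x\ge0$; the other direction follows by reflection and conjugation. No limit of translates is a non-uniform periodic flow. Each limit is therefore either the beam, with $n=n_0$, or a soliton for which $n\to n_0$ at both ends and $n$ has exactly one critical point. We must exclude an infinite train of ever more widely spaced solitons.

Move the origin so far out that $|\Psi|$ exceeds $\phi_\delta$ by at most a small constant, so that the bound $PBP\le b$ applies. If $n'(x_0)=0$, apply (10), centered at $x_0$, to the difference of the two sides of (11), cut off near $0$ and $2x_0$. With local elliptic estimates this gives
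$$|n(x)-n(2x_0-x)|+|n'(x)+n'(2x_0-x)|\le Ce^{-\gamma x},\qquad2\le x\le x_0 .\tag{12}$$

If some limit is a soliton, there is $\nu>0$ such that $n$ has arbitrarily distant critical points with $|n-n_0|>2\nu$. By compactness, $|n''|$ is bounded below at distant critical points with $|n-n_0|\ge\nu$. Start from two distant critical points $x_1$ and $x_2>x_1+2$ with $|n-n_0|>2\nu$. Using (12) about $x_j$, we obtain successively critical points $x_{j+1}$ with
$$|x_{j+1}-2x_j+x_{j-1}|+|n(x_{j+1})-n(x_{j-1})|\le C'e^{-\gamma x_{j-1}} .$$
For $x_1$ large, induction shows that the sum of these errors is small. The spacings stay within 1 of $x_2-x_1$, and $|n(x_j)-n_0|\ge\nu$. A limit of translates then has infinitely many critical points with $n\ne n_0$, which is impossible. This proves (A).

Upstream, $\delta$ can reach the channel threshold $\delta=2$, where (10) is not available. There we use a second result.

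**(B)** *Let $1/2\le\delta\le2$ and $0<\lambda\le\delta/(4+2\delta)$. Suppose that a flow of a semi-infinite straight guide has the same current as the beam $\phi_\lambda$, and a momentum flux no larger. Then it tends to that beam exponentially.*

Put $\alpha=1+\delta/2\in[5/4,2]$. The assumption $\lambda\le\delta/(4\alpha)$ implies $\lambda\le1/4$, $\lambda\le\delta/5$ and $k^2\ge8\delta/5\ge8\lambda$. Write $\Psi=z(x)\phi+w$ with $w\perp\phi$, and set
$$R=|z|^2,\qquad Z=R-1,\qquad\eta=|\Psi|^2-\phi^2,\qquad Y=\Big(g\!\int\eta^2\Big)^{1/2},$$
$$D=\langle w,(H+U-\delta)w\rangle,\qquad j={\rm Im}\langle w,w'\rangle,\qquad S=\tfrac14(\|w\|^2)'' .$$
By (6) and (7), the hypotheses on $J$ and $\Pi$ read
$$N\,{\rm Im}(\bar zz')+j=kN,\qquad\tfrac N2\big[|z'|^2+k^2(R-2)\big]+\tfrac12\|w'\|^2\le D+\tfrac12Y^2 .\tag{13}$$
Projecting (5) on $w$ and using $2\,{\rm Re}(\bar w\Psi)=\eta+|w|^2-Z\phi^2$ gives
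$$S=\tfrac12\|w'\|^2+D+\tfrac12Y^2+\tfrac g2\int\eta|w|^2-\tfrac Z2\int\eta U .\tag{14}$$

We first bound $D$ from below. The form $H-2$ has only one negative direction, and $\langle\phi,(H-2)\phi\rangle=-(2-\lambda+\epsilon)N<0$. Its Gram determinant on the pair $\phi,w$ is therefore non-positive. Moreover $|\langle w,(H-2)\phi\rangle|^2=|\langle w,U\phi\rangle|^2\le I\langle w,Uw\rangle$. Hence
$$\langle w,(H-2)w\rangle\ge-\frac{\epsilon}{2-\lambda+\epsilon}\langle w,Uw\rangle\ge-\tfrac18\langle w,Uw\rangle .$$

Next take $f=a\chi_1+f_2$ with $f_2\perp\chi_0,\chi_1$. By (8),
$$Q\equiv\langle f,(H+U-2)f\rangle\ge2\|f_2\|^2+\lambda\|e^{-r^2/2}f\|^2 .$$
Since $\|e^{-r^2/2}\chi_1\|=1/2$, we have $|a|/2\le\|f_2\|+\|e^{-r^2/2}f\|$. Thus $\|f\|^2\le(5/2+4/\lambda)Q\le5Q/\lambda$. By the min-max principle, the second radial level of $H+U$ is at least $2+\lambda/5$. As $\delta\le2$, we obtain
$$D\ge\tfrac78\langle w,Uw\rangle,\qquad D\ge\tfrac\lambda5\|w\|^2 .\tag{15}$$

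Since $g\eta\ge-U$, Eqs. (14) and (15) give $\frac12\|w'\|^2+\frac37D+\frac12Y^2\le S+\frac12|Z|\sqrt I\,Y$. Maximizing over $Y$, we find
$$\tfrac12\|w'\|^2+\tfrac{3\lambda}{35}\|w\|^2\le S+\tfrac18IZ^2,\qquad D+\tfrac12Y^2\le\tfrac73S+\tfrac{49}{96}IZ^2 .\tag{16}$$
In particular $|j|\le\|w\|\|w'\|\le\sqrt{35/(6\lambda)}\,(S+IZ^2/8)$.

The first relation in (13) gives $R|z'|^2\ge k^2-2k|j|/N$. Multiplying the second by $2R/(Nk^2)$ then yields
$$Z^2\le\frac{2|j|}{kN}+\frac{2R}{Nk^2}\Big(D+\frac{Y^2}2\Big)\le\Big[\frac14\sqrt{\frac{35\lambda}{6k^2}}+\frac{49}{48}\frac{\lambda R}{k^2}\Big]Z^2+C_RS,$$
where $C_R$ is positive and bounded for bounded $R$. If $\lambda R\le3k^2/4$, the bracket is at most $\frac14\sqrt{35/48}+\frac{49}{64}<0.98$. Together with (16), this shows that at any point $x$,
$$\lambda R\le\tfrac34k^2\quad\Longrightarrow\quad Z^2+\|w\|^2+\|w'\|^2\le CS .\tag{17}$$

For a flow of the infinite guide, the condition in (17) holds wherever $S\le0$. To see this, note that where $\eta<0$ we have $|\Psi|=\tau\phi$ with $\tau<1$, so
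$$-\eta|w|^2\le(1-\tau^2)(|z|+\tau)^2\phi^4\le(R+1)\phi^4 .$$
Also $\int\eta U=N(\Gamma-\epsilon)$, where, by (8) and (9),
$$\Gamma=\frac1N\int U|\Psi|^2\le\sqrt{I(\delta)}\le\delta\sqrt{9\alpha/8}.$$
If $S\le0$, Eqs. (13) and (14) give $k^2(Z-1)\le Z\Gamma+2\epsilon$, and therefore $Z(k^2-\Gamma)\le2\delta$. Now
$$\frac{2\alpha}\delta(k^2-\Gamma)\ge4\alpha-1-2\alpha\sqrt{9\alpha/8}\ge1,$$
because the middle expression is concave and is at least 1 at $\alpha=5/4$ and at $\alpha=2$. Hence $Z\le4\alpha$, and $\lambda R\le6\delta/5\le3k^2/4$.

Consider all flows of the infinite guide that satisfy (13). They form a compact set invariant under translation. One of them maximizes $\|w(0)\|$. It has $S(0)\le0$, so $w(0)=0$ by (17). Thus $w\equiv0$ for all of them. Then $S\equiv0$, Eq. (17) gives $Z\equiv0$, and (13) gives $z'=ikz$. The beam is therefore the only such flow, up to a phase, and any flow as in (B) tends to it.

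Far out, $R$ is close to 1 and (17) holds at every point. The bounded function $\|w\|^2$ obeys $(\|w\|^2)''\ge(4/C)\|w\|^2$, so it decays exponentially, and so does the tail integral of $S$. Equations (13), (16) and (17) give $|z'-ikz|^2\le C'S$. Hence $ze^{-ikx}$ converges exponentially, which proves (B).

We now construct the transmitted flow, in units where $\omega_-=1$. Under either condition (2), the downstream guide has $\delta\le1/2$, so (A) applies to it. Let $J_+$ be its maximal current. Since $N\le\frac{45}{32}\lambda$ for $\lambda\le1/2$, the current $J_+$ is at most the right-hand side of (3).

We choose an upstream beam, with parameters $\lambda_*,k_*,N_*$, such that all beams with $\lambda<\lambda_*$ are supersonic and
$$J_+<k_*N_* .\tag{18}$$
In case (b) we take the sonic beam. Then (18) follows by comparing, at equal $\lambda$, the downstream current $N\sqrt{2(\mu-V_0-\omega_+\lambda)}$ with the upstream current $N\sqrt{2(\mu-\lambda)}$. In case (a) we take $\lambda_*=\mu/(4\alpha)$ with $\alpha=1+\mu/2$, so that $c^2\le k^2/8$ for $\lambda\le\lambda_*$. Here $\mu-V_0\le\mu/2$ and $\omega_+\ge\alpha$, and (9) gives
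$$J_+\le\frac{45}{32\cdot3^{3/2}}\frac{\mu^{3/2}}\alpha<0.28\,\frac{\mu^{3/2}}\alpha,\qquad k_*N_*\ge\frac{\sqrt{8/5}}4\frac{\mu^{3/2}}\alpha>0.31\,\frac{\mu^{3/2}}\alpha .$$

For $s\ge0$, let $K(s)>0$ be the velocity of the upstream beam with $N=\min(s,N_*)$. Let $f_s$ be the downstream subsonic or sonic profile carrying the current $\min(sK(s),J_+)$. We solve (1) on $|x|<L$, for $L>\ell$, with
$$\Psi'(-L)=iK(s)\Psi(-L),\qquad\Psi(L)=f_s,\qquad s=\|\Psi(-L)\|^2 .\tag{19}$$

The static upstream profile $\Phi=\phi_\mu$ is a supersolution of (1), and $f_s\le\Phi$ by comparison. Take $\Lambda\ge3g\max\Phi^2$. Given $|\Psi|\le\Phi$ and $0\le s\le\|\Phi\|^2$, solve the linear problem
$$(-\tfrac12\Delta+V+\Lambda)\tilde\Psi=(\Lambda+1+\mu-g|\Psi|^2)\Psi$$
with the first two conditions in (19). The boundary term at $-L$ is purely imaginary, so the problem is coercive and has a unique solution. The right-hand side has modulus at most $(\Lambda+1+\mu-g\Phi^2)\Phi$. Testing with $(|\tilde\Psi|-\Phi)_+\tilde\Psi/|\tilde\Psi|$ and taking the real part gives $|\tilde\Psi|\le\Phi$.

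The map $(\Psi,s)\mapsto(\tilde\Psi,\|\tilde\Psi(-L)\|^2)$ thus sends a closed convex subset of $L^2\times\mathbb R$ continuously into itself. Its image is relatively compact, since $\tilde\Psi$ is bounded in $H^1$ and dominated by $\Phi$. Schauder's theorem gives a solution of (1) and (19), with current $sK(s)$.

Let $L\to\infty$ along a sequence for which $s$ converges and $\Psi$ converges locally. The limit is a flow of the whole guide, and (A) gives $J\le J_+$. By (18), the limit of $s$ equals $N(\lambda)$ for some $0\le\lambda<\lambda_*$, and $J$ is the current of that beam. Let $\Pi(\lambda)$ be its momentum flux, and let $\Pi_-$ and $\Pi_+$ be the upstream and downstream fluxes of the flow.

For finite $L$ we can evaluate these fluxes at the ends. At $-L$, the norms of $\Psi$ and $\Psi'$ are those of a beam, and the beam minimizes $\mathcal E$ by (6). At $L$, the profile is that of a beam and $\|\Psi'\|\ge sK(s)/\|f_s\|$. In the limit we obtain
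$$\Pi_-\le\Pi(\lambda),\qquad\Pi_+\ge\Pi_2(J),\tag{20}$$
where $\Pi_2$ refers to the downstream guide. By (4), (7) and (9),
$$\sqrt{2\mu}\,J\ge\Pi(\lambda)\ge\Pi_-\ge\Pi_+\ge\Pi_2(0)\ge\frac{(\mu-V_0)^2}{2\omega_+}.$$
This completes the proof of (3) and shows that $\lambda>0$. Finally, (20) and (A) imply that the flow tends to the subsonic or sonic beam downstream. Upstream it tends to the supersonic beam, by (B) in case (a) and by (A) in case (b). The main result is proved.

The limit $2\omega_-$ in (2) cannot be raised. *For every $\mu$ with $2\omega_-<\mu<4\omega_-$, there is a smooth monotonic constriction with $V_0<\mu<2V_0$ in which no flow, whatever its current, tends exponentially to a non-zero supersonic beam upstream.*

We use two standard facts about linear elliptic equations whose coefficients are independent of $x$ near each end [9]. Call $s$ an exponent of an end if there is a solution proportional to $e^{sx}$ there. First, the operator is Fredholm in the spaces with weight $e^{-\gamma x}$ if no exponent has real part $\gamma$. Second, the decay rate of a solution can be improved up to that of its source, provided no exponent has its real part in between.

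Keep $\omega_-=1$, and now fix $\gamma>0$ with $\gamma^2<2(4-\mu)$. Let $k_0=\sqrt{2\mu}$ and $k_1=\sqrt{2(\mu-2)}$. Take a smooth monotonic guide $V_1$ with $V_0=\mu$ and with $\partial_xV_1>0$ in an open region. Let $\sigma(x)$ be a smooth function equal to 1 for $x<-\ell-1$ and to 0 for $x>-\ell$. Define
$$\mathcal T(a,w)=(-\tfrac12\Delta+V_1-1-\mu)(a\sigma e^{ik_0x}\chi_0+w).$$
Here $a\in\mathbb C$, and $w$, $\Delta w$ and $r^2w$ are square integrable over the whole guide after multiplication by $e^{-\gamma x}$. The corresponding norm is denoted $\|w\|_*$.

The operator $\mathcal T$ has index zero. To see this, deform $V_1$ into $r^2/2+v(x)$, keeping the lowest downstream channel at threshold. No exponent crosses ${\rm Re}\,s=\gamma$, and the channels decouple. The channel $\chi_1$, which is open upstream and closed downstream, contributes $-1$. The other channels contribute 0, and the unknown $a$ contributes $+1$.

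We can arrange that $\mathcal T$ is invertible. If it is not, a kernel element and a cokernel element give two non-zero solutions $\psi_1,\psi_2$ of the linear equation. By unique continuation, there is a smooth real axisymmetric $W$, compactly supported where $\partial_xV_1>0$, with $\int dx\,\langle\psi_2,W\psi_1\rangle\ne0$. Adding a small multiple of $W$ to $V_1$ preserves monotonicity and lowers the dimension of the kernel. Finitely many such steps remove the kernel.

Now let $V_\theta=(1-\theta)r^2/2+\theta V_1$, whose step $V_0$ increases to $\mu$ as $\theta\uparrow1$. Suppose that flows of the stated kind exist along a sequence $\theta\uparrow1$. By (A) their currents tend to zero. Since the incident beams are supersonic, $\lambda\to0$, and so $\Pi(x)\le\Pi_-\to0$. The flows are bounded by $\phi_\mu$, as in (8). By (4), any limit of their translates satisfies $(\|\Psi\|^2)''\ge2g\int|\Psi|^4$ and is bounded, so it vanishes. Therefore $\sup|\Psi|\to0$.

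Next linearize (5) about the incident beam, after removing the factor $e^{ikx}$. At $\lambda=0$, the exponents in the strip $|{\rm Re}\,s|\le\gamma$ are a double zero and the six simple values $\pm2ik_0$ and $\pm i(k_0\pm k_1)$. For small $\lambda$ there are still eight exponents in the strip. The simple ones stay imaginary because of the symmetry $s\to-\bar s$. The zero stays double because the phase and the velocity of the beam can be varied. There is thus no exponent with $0<{\rm Re}\,s\le\gamma$.

After fixing the phase, put $w=\Psi-\sigma e^{ikx}\phi_\lambda$. The nonlinear terms are at least quadratic in $w$, so its upstream decay rate can be doubled repeatedly until $\|w\|_*<\infty$. With $a=\sqrt N$ we have $\phi_\lambda/a\to\chi_0$. Since $\sup|\Psi|\to0$ and $V_1-V_\theta=O((1-\theta)r^2)$, Eq. (1) gives
$$\mathcal T(a,w)=o(a+\|w\|_*).$$
Invertibility forces $a=0$, a contradiction. The statement therefore holds for $V_\theta$ with $\theta$ close to 1.

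As an illustration, take the incident guide of Ref. [1], with $\omega_-=2\pi\times2$ kHz, and narrow it to $\omega_+=2\pi\times4$ kHz. Perfect transmission then occurs for every $\mu$ between 96 and 192 nK, whatever the monotonic shape of the junction. The numerical example of Ref. [1], with $\omega_+=2\pi\times6$ kHz and $\mu=210$ nK, lies above the second threshold. Our counterexamples show that the adiabatic prediction can fail there, but they do not decide that particular abrupt geometry.

Several questions remain open. For $\omega_+<2\omega_-$, condition (2) does not fill the single-channel window. We have not addressed the uniqueness or the dynamical stability of the three-dimensional flows, nor the size of the residual reflection when two channels are open.

For experiments, the result means that in the range (2) an axisymmetric junction need not be adiabatic or specially shaped. Tuning the current within the interval (3) is enough for a reflectionless stationary flow to exist. The complex conjugate of this flow leaves the tighter guide as a uniform supersonic beam, and so gives an exact three-dimensional counterpart of the waterfall configuration.

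---

[1] P. Leboeuf, N. Pavloff and S. Sinha, Phys. Rev. A **68**, 063608 (2003); arXiv:cond-mat/0305714.

[2] P.-É. Larré, A. Recati, I. Carusotto and N. Pavloff, Phys. Rev. A **85**, 013621 (2012).

[3] J. R. Muñoz de Nova, K. Golubkov, V. I. Kolobov and J. Steinhauer, Nature **569**, 688 (2019).

[4] P. Leboeuf and N. Pavloff, Phys. Rev. A **64**, 033602 (2001).

[5] F. Michel and R. Parentani, Phys. Rev. A **91**, 053603 (2015); see also F. Michel, R. Parentani and R. Zegers, Phys. Rev. D **93**, 065039 (2016).

[6] F. Michel, J.-F. Coupechoux and R. Parentani, Phys. Rev. D **94**, 084027 (2016); arXiv:1605.09752.

[7] T. B. Benjamin and M. J. Lighthill, Proc. R. Soc. Lond. A **224**, 448 (1954).

[8] K. Kirchgässner, J. Differential Equations **45**, 113 (1982); A. Mielke, *ibid.* **110**, 322 (1994); A. V. Babin, Comm. Pure Appl. Math. **48**, 167 (1995).

[9] V. Kozlov and V. Maz'ya, *Differential Equations with Operator Coefficients* (Springer, Berlin, 1999).
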